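# A short proof of the stability theorem for transportation networks with multiscale driver decisions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Como, Savla, Acemoglu, Dahleh and Frazzoli proved that traffic on an acyclic network approaches a neighbourhood of the Wardrop equilibrium when drivers update their path preferences slowly. We derive their theorem from two scalar differential inequalities. The first holds at all densities, so it needs no a priori bound. The second does not involve the perturbation function, so it needs no estimates on that function. The same two inequalities show that, for small update rates, the flow converges exactly and exponentially to the perturbed equilibrium.

## 1. Known results and what is new

The theorem is the main result of [1]; it is Theorem 2.5 of the journal version. Lemma numbers below refer to the 2011 preprint, where the proof uses eight lemmas, a proposition and a concluding perturbation argument. I know of no other proof in this generality.

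Maggistro and Como [2, 3] obtain the same type of conclusion with cycles and tolls, again by singular perturbation, but their local route decisions do not depend on the observed flow. Garjani, Cherukuri, Jayawardhana and Monshizadeh [4] prove exact convergence for parallel links with logit response, under a bound on the slopes of the costs.

The proof given here removes two parts of the argument in [1].

1. **The a priori bound on densities.** In [1], densities are first shown to be bounded, by contradiction (Lemma 3.5). Only then is the flow shown to track the preferences (Lemmas 3.7 and 3.8). Here one inequality, (8), valid at all densities, does both.

2. **The estimates on the perturbation $h$.** The slow Lyapunov function of [1] is the Beckmann potential plus $h$. Using it requires showing that the preferences enter the domain of $h$ and that $\nabla h$ stays bounded (Proposition 3.6). It also requires a Lipschitz estimate for the best response and an analysis of a separate dissipation function. We use a function $D$ of the link flows from which $h$ cancels. Two lines give $\dot D\le\eta(\text{tracking error}-D)$.

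There is also a stronger conclusion. Theorem 2 proves, for small update rates, the exact convergence that was observed numerically in [1, §4].

**Credit for the ingredients.** The weighted $\ell^1$ estimate in Step 1 and the limit argument in Step 4 follow ideas of [1], and both are proved in full here. The function $D$ is the Bregman divergence of the potential of Beckmann, McGuire and Winsten [5]. Pairing increasing costs with the monotonicity (9) of the response is classical in the analysis of averaging algorithms for stochastic traffic assignment [6, 7]. A Bregman divergence generated by the payoffs is used for a different population model in [8].

We use no lemma of [1]. The outside tools are basic ODE theory, Brouwer's theorem, and one textbook fact of convex analysis stated below.

## 2. The model and the theorem

Throughout, $\|\cdot\|$ is the $\ell^1$ norm, which dominates the Euclidean norm used in [1]. Conditions (A1)–(A6) are the assumptions of [1].

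**(A1)** The network has nodes $0,\dots,n$ and link set $E$, and every link $(u,v)$ has $u<v$. Node $0$ is the only node without incoming links, and $n$ is the only node without outgoing links.

Let $E_v^-$ and $E_v^+$ be the sets of links entering and leaving $v$. Let $A$ be the link–path incidence matrix of the paths from $0$ to $n$, and let $S$ be the simplex of probability vectors on these paths. Interiors and gradients in path space are taken relative to the affine hull of $S$.

**(A2)** The flow on link $e$ at density $\rho_e$ is $f_e=\mu_e(\rho_e)$. The function $\mu_e:[0,\infty)\to[0,\infty)$ is $C^1$, strictly increasing and strictly concave, with $\mu_e(0)=0$ and $\mu_e'(0)<\infty$.

Put $C_e=\sup\mu_e\in(0,\infty]$ and $\mathcal F=\prod_e[0,C_e)$. The delay on link $e$ is $T_e(s)=\mu_e^{-1}(s)/s$, with $T_e(0)=1/\mu_e'(0)$. By (A2), $\mu_e'>0$ everywhere, and $T_e$ is continuous and strictly increasing on $[0,C_e)$. If $C_e<\infty$, then $T_e(s)\to\infty$ as $s\uparrow C_e$.

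**(A3)** The min-cut capacity exceeds $1$. This serves only to make $\Pi=\{\pi\in S:A\pi\in\mathcal F\}$ nonempty.

**(A4)** The perturbation $h:\Pi_h\to\mathbb R$ is *admissible*. This means that $\Pi_h\subseteq\Pi$ is closed and convex, that $h$ is strictly convex, and that $h$ is twice differentiable on the nonempty interior of $\Pi_h$, with $\|\nabla h\|\to\infty$ at the boundary.

The perturbed best response to $f\in\mathcal F$ is
$$F^h(f)=\operatorname*{argmin}_{\omega\in\Pi_h}\ \{\langle T(f),A\omega\rangle+h(\omega)\}.\tag{1}$$
Under (A4), $\nabla h$ is a homeomorphism from $\operatorname{int}\Pi_h$ onto the tangent space of $S$. This is [9, Theorem 26.5], applied to the closure of $h$, whose domain is bounded. Hence $F^h(f)=(\nabla h)^{-1}(-\Phi A^{\top}T(f))$, where $\Phi$ is the orthogonal projection onto that tangent space. In particular, $F^h$ is continuous, with values in $\operatorname{int}\Pi_h$.

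The inflow at node $v$ is $\lambda_v(f)=\sum_{e\in E_v^-}f_e$, except that $\lambda_0\equiv1$. At each node $v<n$, it is split according to a probability vector $G^v(f,\pi)$ on $E_v^+$. This vector is a $C^1$ function of $(f_e)_{e\in E_v^+}$ and $\pi$. For $\pi\in\Pi$ it satisfies:

**(A5)** $\lambda_v(A\pi)\,G^v_e(A\pi,\pi)=(A\pi)_e$ for $e\in E_v^+$.

**(A6)** $\partial G^v_j/\partial f_e\ge0$ for distinct $j,e\in E_v^+$.

With $f=\mu(\rho)$ and an update rate $\eta>0$, the dynamics are
$$\dot\pi=\eta\,(F^h(f)-\pi),\qquad \dot\rho_e=\lambda_v(f)\,G^v_e(f,\pi)-f_e\quad(e\in E_v^+).\tag{2}$$

A *Wardrop equilibrium* is a flow $A\pi$, with $\pi\in\Pi$, such that every path $p$ with $\pi_p>0$ has minimal total delay $(A^\top T(A\pi))_p$.

Two points in the statement of [1] need to be made explicit.

*Initial preferences.* In [1], any $\pi(0)\in\operatorname{int}S$ is allowed, although $G^v$ is defined only for $\pi\in\Pi$. We cover both readings. If the $G^v$ are given for all $\pi\in\operatorname{int}S$, put $Q=\operatorname{int}S$. Otherwise put $Q=\operatorname{int}\Pi$. A *solution* always means one that starts in $Q\times(0,\infty)^E$.

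*Uniqueness.* In setting up the model, [1] states that $F^h$ is $C^1$, and it deduces uniqueness of solutions from this. We use the weaker property

**(L)** $F^h$ is locally Lipschitz on $\prod_e(0,C_e)$.

By the inverse function theorem, (L) holds if $h$ is $C^2$ with positive definite Hessian, as it is for the logit response. Theorem 1 uses (L) only for uniqueness. Some such property is necessary there: the Appendix shows that (A1)–(A6) alone do not imply uniqueness.

**Theorem 1** (Como, Savla, Acemoglu, Dahleh and Frazzoli). *Assume (A1)–(A6).*

**(a)** *For every $\eta>0$ and every initial condition in $Q\times(0,\infty)^E$, system (2) has a solution on $[0,\infty)$. It is unique under (L).*

**(b)** *There are a flow $f^h\in\mathcal F$ and a nondecreasing function $\delta:(0,\infty)\to[0,\infty)$, with $\delta(\eta)\to0$ as $\eta\downarrow0$, such that for every $\eta>0$ every solution satisfies*
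$$\limsup_{t\to\infty}\|f(t)-f^h\|\le\delta(\eta).$$

**(c)** *If the $h_k$ are admissible, $\|h_k\|_\infty\to0$, and $\Pi_{h_k}\to\overline\Pi$ in the Hausdorff metric, then $f^{h_k}$ converges to the unique Wardrop equilibrium.*

## 3. Proof of Theorem 1

Write
$$x=A\pi,\qquad y=AF^h(f),\qquad\text{so that}\qquad \dot x=\eta(y-x),\quad x,y\in[0,1]^E.$$
Call a nonnegative quantity *negligible* if its $\limsup$ as $t\to\infty$ tends to $0$ as $\eta\downarrow0$, uniformly over all solutions. The main task is to show that $\|f-x\|$ and $\|x-f^h\|$ are negligible.

We use one elementary observation.

> $(*)$ Let $u$ be locally Lipschitz and let $\varepsilon>0$. Suppose that, for almost all large $t$, $\dot u\le-\varepsilon$ whenever $u>b$. Then $u\le b$ for all large $t$.

Indeed, $u$ can neither stay above $b$ forever nor cross $b$ upwards.

### Step 0. Solutions exist

The vector field in (2) is continuous on $Q\times(0,\infty)^E$, and locally Lipschitz under (L). So local solutions exist, and they are unique under (L). Variation of constants and the convexity of $\Pi_h$ give
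$$\pi(t)\in e^{-\eta t}\pi(0)+(1-e^{-\eta t})\,\Pi_h.\tag{3}$$
Also $\dot\rho_e\ge-\mu_e'(0)\rho_e$ and $\sum_e\dot\rho_e\le1$. On bounded time intervals a solution therefore stays in a compact subset of $Q\times(0,\infty)^E$, so it extends to $[0,\infty)$. This proves (a).

### Step 1. The flow $f$ tracks $x$

Since $\Pi_h$ is a compact subset of $\Pi$, we can fix $R$ with $(A\omega)_e<\mu_e(R)$ for all $e$ and all $\omega\in\Pi_h$. Put $m=\min_e\mu_e'(R+1)>0$.

By (3), for all large $t$ we have $\pi\in\Pi$ and $r_e:=\mu_e^{-1}(x_e)\le R$. Steps 1 and 2 concern only such $t$. Since $\mu_e$ is increasing and $\mu_e'\ge m$ on $[0,R+1]$,
$$|\dot r_e|\le\eta/m,\qquad |f_e-x_e|\ge m\min\{|\rho_e-r_e|,\,1\}.\tag{4}$$
The second inequality holds however large $\rho_e$ is.

Fix a time and a node $v<n$. Write $g=G^v(\cdot,\pi)$ and $\sigma_e=\operatorname{sgn}(f_e-x_e)=\operatorname{sgn}(\rho_e-r_e)$. Let $J=\{e\in E_v^+:f_e>x_e\}$ and $g_J=\sum_{e\in J}g_e$. With $\vee$ denoting the coordinatewise maximum, (A6) gives
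$$g_J(f)\le g_J(f\vee x)\le g_J(x).\tag{5}$$
The first inequality holds because passing from $f$ to $f\vee x$ raises only coordinates outside $J$. The second holds because passing from $x$ to $f\vee x$ raises, within $E_v^+$, only coordinates in $J$, and so does not decrease $1-g_J$.

Exchanging $f$ and $x$ gives the reverse inequality for the set of links with $f_e<x_e$. Thus $\sum\sigma_eg_e(f)\le\sum\sigma_eg_e(x)$, with sums over $E_v^+$. By (A5), $\lambda_v(x)g_e(x)=x_e$. Hence
$$
\begin{aligned}
\sum_{e\in E_v^+}\sigma_e\dot\rho_e
&\le\big(\lambda_v(f)-\lambda_v(x)\big)\sum_{e\in E_v^+}\sigma_eg_e(x)+\sum_{e\in E_v^+}\sigma_e(x_e-f_e)\\
&\le\sum_{e\in E_v^-}|f_e-x_e|-\sum_{e\in E_v^+}|f_e-x_e|.
\end{aligned}\tag{6}
$$

Define
$$W=\sum_{v<n}(n-v)\sum_{e\in E_v^+}|\rho_e-r_e|,\qquad\text{so that}\qquad\|\rho-r\|\le W\le n\|\rho-r\|.$$
Each $|\rho_e-r_e|$ is locally Lipschitz in $t$, with derivative $\sigma_e(\dot\rho_e-\dot r_e)$ almost everywhere. Multiply (6) by $n-v$ and sum over $v$. On the right, the link $(u,v)$ receives the coefficient $(n-v)-(n-u)\le-1$. Therefore, almost everywhere,
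$$\dot W\le-\|f-x\|+n\|\dot r\|.\tag{7}$$
By (4), $\|f-x\|\ge m\min\{W/n,1\}$ and $\|\dot r\|\le|E|\eta/m$. With $K=n^2|E|/m^2$, this gives
$$\dot W\le-\frac mn\big(\min\{W,n\}-K\eta\big).\tag{8}$$

If $K\eta<1$, then $(*)$ yields $\limsup W\le K\eta$. In particular, $\rho$ and $r$ eventually lie in $[0,R+1]^E$, where $\mu$ and $T\circ\mu$ are uniformly continuous. So **$\|f-x\|$ and $\|T(f)-T(x)\|$ are negligible.**

### Step 2. The flow $x$ approaches $f^h$

By Brouwer's theorem, the continuous self-map $\omega\mapsto F^h(A\omega)$ of $\Pi_h$ has a fixed point $\pi^h$. Put $f^h=A\pi^h$. Definition (1), applied at $f$ and at $f^h$, gives
$$\langle T(f),\,y-f^h\rangle\ \le\ h(\pi^h)-h(F^h(f))\ \le\ \langle T(f^h),\,y-f^h\rangle.\tag{9}$$
We use only the inequality between the outer terms. Define
$$D(x)=\sum_e\int_{f^h_e}^{x_e}\big(T_e(s)-T_e(f^h_e)\big)\,ds.$$
Each $T_e$ is strictly increasing, so $D(x)>0$ for $x\ne f^h$, and $D(x)\le\langle T(x)-T(f^h),\,x-f^h\rangle$. Together with (9), this gives
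$$
\begin{aligned}
\dot D/\eta&=\langle T(x)-T(f^h),\,y-f^h\rangle-\langle T(x)-T(f^h),\,x-f^h\rangle\\
&\le\langle T(x)-T(f),\,y-f^h\rangle-D.
\end{aligned}\tag{10}
$$
Since $|y_e-f^h_e|\le1$, we obtain $\dot D\le\eta\,(\|T(x)-T(f)\|-D)$. By $(*)$,
$$\limsup_{t\to\infty}D(x)\le\limsup_{t\to\infty}\|T(x)-T(f)\|.$$
So $D(x)$ is negligible, by Step 1. Now $x$ lies in the fixed compact box $\prod_e[0,\mu_e(R)]$, on which $D$ is continuous and vanishes only at $f^h$. So **$\|x-f^h\|$ is negligible.**

### Step 3. The function $\delta$

Let $\delta(\eta)$ be the supremum of $\limsup_t\|f(t)-f^h\|$ over all solutions with update rate at most $\eta$. It is nondecreasing, and it tends to $0$ as $\eta\downarrow0$ by Steps 1 and 2. It remains to see that it is finite for every $\eta$.

Let $\nu_v$ be the number of paths from $0$ to $v$, with $\nu_0=1$. We claim that $\limsup f_e\le\nu_v$ for $e\in E_v^+$, whatever the update rate. By induction on $v$, we have $\limsup\lambda_v(f)\le\nu_v$. Let $b>\nu_v$. If $b\ge C_e$, then $f_e<b$ always. Otherwise, for large $t$,
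$$\dot\rho_e\le\lambda_v(f)-f_e\le-(b-\nu_v)/2\qquad\text{whenever }\rho_e>\mu_e^{-1}(b),$$
so $(*)$ gives $f_e\le b$ eventually. This proves the claim, and with it (b).

### Step 4. Vanishing perturbations

Pass to any subsequence along which $\pi^{h_k}$ converges, say to $\pi^*\in\overline\Pi$, and put $f^*=A\pi^*$. Given $\omega\in\Pi$, choose $\omega^k\in\Pi_{h_k}$ with $\omega^k\to\omega$. Since $\pi^{h_k}=F^{h_k}(f^{h_k})$, definition (1) gives
$$\sum_eT_e(f^{h_k}_e)\,\big(f^{h_k}_e-(A\omega^k)_e\big)\le2\|h_k\|_\infty\to0.$$
The term for $e$ tends to $+\infty$ if $f^*_e=C_e$, and to a finite limit otherwise. Hence $\pi^*\in\Pi$, and
$$\langle T(f^*),\,f^*-A\omega\rangle\le0\qquad\text{for all }\omega\in\Pi.\tag{11}$$
As $\Pi$ is relatively open in $S$, we may take $\omega$ to be $\pi^*$ with a little mass moved from a used path to any other path. Then (11) says that $f^*$ is a Wardrop equilibrium.

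Conversely, every Wardrop equilibrium $\tilde f$ satisfies (11) in place of $f^*$. Testing each of the two inequalities at the other equilibrium and adding gives $\langle T(f^*)-T(\tilde f),f^*-\tilde f\rangle\le0$, so $\tilde f=f^*$. Thus every subsequential limit of $f^{h_k}$ is the unique Wardrop equilibrium, and (c) follows by compactness. ∎

*Remark.* The equation $\pi^h=F^h(A\pi^h)$ is the first-order condition for minimizing the strictly convex function $\sum_e\int_0^{(A\pi)_e}T_e(s)\,ds+h(\pi)$. So $\pi^h$ is unique, and $f^h$ is the same perturbed equilibrium as in [1].

## 4. Exact convergence

This section is not needed for Theorem 1. Above, we bounded $y-x$ and $y-f^h$ by constants. Keeping these factors in (7) and (10) gives more.

**Theorem 2.** *Assume (A1)–(A6) and (L). There is $\eta_0>0$ such that, for $0<\eta\le\eta_0$, every solution satisfies*
$$\|f(t)-f^h\|=O(e^{-\eta t/4})\qquad(t\to\infty).$$
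*In particular, one may take $\delta(\eta)=0$ for $\eta\le\eta_0$.*

*Proof.* Every link lies on a path from $0$ to $n$, and $\pi^h\in\operatorname{int}S$. So $0<f^h_e<C_e$ for all $e$. Fix a compact box $B\subset\prod_e(0,C_e)$ with $f^h$ in its interior. By Steps 1 and 2, if $\eta$ is small enough, then every solution eventually has $f,x\in B$.

On $B$ the maps $T$, $\mu^{-1}$ and $F^h$ are Lipschitz. Each $T_e'$ is continuous and positive there, because strict concavity gives
$$T_e'(\mu_e(s))=\frac{\mu_e(s)-s\mu_e'(s)}{\mu_e(s)^2\,\mu_e'(s)}>0\qquad(s>0).$$
Hence $\|f-x\|$ is comparable to $W$, and $\|x-f^h\|$ is comparable to $\sqrt D$. Since $y-f^h=A(F^h(f)-F^h(f^h))$, both $\|y-f^h\|$ and $\|y-x\|$ are at most a constant times $W+\sqrt D$.

Now use $\|\dot r\|\le\eta\|y-x\|/m$ in (7), and the Lipschitz bound for $T$ in (10). With constants $a,c>0$ independent of $\eta$ and of the solution, we get
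$$\dot W\le-aW+c\eta\,(W+\sqrt D),\qquad \dot D\le-\eta D+c\eta\,W(W+\sqrt D).$$
Put $U=W^2+D$. Since $3cW\sqrt D\le\frac12D+\frac92c^2W^2$,
$$\dot U\le-\Big(2a-3c\eta-\tfrac92c^2\eta\Big)W^2-\frac\eta2D\le-\frac\eta2U$$
for almost all large $t$, provided $\eta$ is small enough. Finally, $\|f-f^h\|=O(\sqrt U)$. ∎

## Appendix. Uniqueness needs some regularity of $F^h$

This example is not used in the proofs. It shows that (L) cannot simply be deleted from Theorem 1(a).

Take two paths, with links $a_i=(0,i)$ and $b_i=(i,3)$ for $i=1,2$. Let $\eta=1$ and $\mu_e(s)=\log(1+s)$. With $z=\pi_2-\pi_1$, put
$$h=-\sqrt{1-z^4},\qquad G^0_{a_i}\ \propto\ \pi_i\exp\big(\pi_i(\pi_i-f_{a_i})\big).$$
Then (A1)–(A6) hold. Let $\xi$ be the state with $z=0$ and all flows equal to $4$. Write $\alpha=\rho_{a_1}-\rho_{a_2}$ and $\beta=\rho_{b_1}-\rho_{b_2}$.

There are constants $k>0$ and $M\ge1$ such that, near $\xi$ and for $z,\alpha,\beta\ge0$,
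$$\dot z\ge k\alpha^{1/3}-Mz,\qquad\dot\alpha\ge kz-M\alpha,\qquad\dot\beta\ge-M\beta.$$
The reasons are as follows.

- We have $\dot z=\zeta-z$, where $4\zeta^3/\sqrt{1-\zeta^4}$ equals the delay of path 1 minus that of path 2. This difference is at least a positive constant times $\alpha$.
- The derivative $\dot\alpha$ is a smooth function of the state and vanishes when $z=\alpha=0$. Its partial derivative in $z$ is positive at $\xi$, because $\log s+s(s-4)$ has derivative $-1$ at $s=\frac12$.
- We have $\dot\beta=(f_{a_1}-f_{a_2})-(f_{b_1}-f_{b_2})\ge-\beta$.

Solutions starting close enough to $\xi$ stay in a given small neighbourhood of $\xi$ for a fixed time $\tau>0$. If $z,\alpha,\beta$ are positive initially, they remain positive during this time. The product $P=z\alpha$ then satisfies
$$\dot P\ge k(\alpha^{4/3}+z^2)-2MP\ge kP^{4/5}-2MP\ge\tfrac k2P^{4/5}.$$
Here we used $P^{4/5}=(\alpha^{4/3})^{3/5}(z^2)^{2/5}$ and the smallness of $P$. Thus $P(t)\ge(kt/10)^5$ on $[0,\tau]$.

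Let the initial state tend to $\xi$. The Arzelà–Ascoli theorem gives a solution starting at $\xi$ with $z>0$ on $(0,\tau]$. Exchanging the two paths gives a second solution starting at $\xi$, with $z<0$.
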